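\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\dist}{dist}

\title{Coexistence of Infinite Clusters in the Stationary Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

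\begin{document}

\begin{abstract}
We prove that both opinions percolate in the symmetric equilibrium of the voter model on the face-centered cubic lattice, and that the critical density is strictly below $1/2$. The same holds for every symmetric finite range voter model on $\Z^d$, $d\geq 3$, when paths may use one diagonal of each unit square. For nearest neighbor paths and $d\geq 4$ we show that the critical density is strictly below $2/3$. The main tool is a coupling of two equilibria with nearby densities under which the set of disagreements does not percolate. We combine it with a Hex-type lemma and the OSSS inequality.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary and Background}
In the voter model of Clifford and Sudbury \cite{CS} and Holley and Liggett \cite{HL}, every site of $\Z^d$ holds opinion $0$ or $1$, and at rate one it copies the opinion of a randomly chosen nearby site. For $d\geq 3$ there is an extremal equilibrium $\mu_\alpha$ for each density $\alpha\in[0,1]$ of $1$s. For $0<\alpha<1$ its covariances decay like $|x-y|^{2-d}$, so the set of $1$s is a strongly correlated site percolation. In this paper we ask whether the two opinions can form infinite clusters at the same time.

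Percolation under $\mu_\alpha$ was first considered by Lebowitz and Saleur \cite{LS} and by Bricmont, Lebowitz and Maes \cite{BLM}. Simulations in $d=3$ \cite{LS,ML} put the critical density well below $1/2$, which predicts coexistence. Much less has been proved. For nearest neighbor paths, R\'ath and Valesin \cite{RV} showed that the critical density lies in $(0,1)$ if $d\geq 5$, or if the range of the interaction is large, and left open the case of short range in $d=3,4$. The critical density converges to that of independent site percolation when the range tends to infinity \cite{RV2}, or when stirring is added at a rate tending to infinity \cite{ASSV}. Since the independent threshold is below $1/2$ by a theorem of Campanino and Russo \cite{CR}, coexistence holds in these two limits. Both results are perturbative. We know of no earlier proof of coexistence in three dimensions for a fixed interaction such as the nearest neighbor one.

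The question has been answered for some other symmetric fields. The Gaussian free field has the same decay of correlations as $\mu_\alpha$. Its critical level was shown to be nonnegative in \cite{BLM}, and Drewitz, Pr\'evost and Rodriguez \cite{DPR} proved thirty years later that it is positive. Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} treated smooth Gaussian fields with rapidly decaying positive correlations, and Jiang and Lang \cite{JL} treated the Ising model above the critical temperature on three dimensional lattices of triangular type. These arguments use a Markov property, an isomorphism theorem, or fast mixing, and none of these is available for $\mu_\alpha$.

We prove coexistence for every symmetric finite range interaction in every dimension $d\geq 3$, on a graph which for $d=3$ is the face-centered cubic lattice. The method also gives bounds on other graphs which do not depend on the interaction. It does not give coexistence for nearest neighbor paths in $\Z^d$, and Section \ref{sect: discussion} explains why.

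\subsection{Statement of Results}
Throughout, $d\geq 3$ and $p$ is a symmetric probability measure on $\Z^d\setminus\{0\}$ whose support is finite and generates $\Z^d$. In the voter model with kernel $p$, site $x$ copies the opinion at $x+v$ at rate $p(v)$.

The equilibria are constructed as follows; see \cite[Chapter V]{Lig}. Give each site an independent rate one Poisson clock on $(0,\infty)$, and attach to each ring an independent sample $v$ of $p$. The \textit{ancestral line} $(Y^x_t)_{t\geq 0}$ starts at $x$ and jumps by $v$ whenever the clock at its current position rings. These lines are coalescing random walks. Put two sites in the same \textit{class} if their lines eventually merge, and give each class the value $1$ with probability $\alpha$ and $0$ otherwise, independently. The resulting configuration has law $\mu_\alpha$. It is stationary for the dynamics, ergodic under translations, and stochastically increasing in $\alpha$.

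\begin{definition}
We consider three graphs $\LL\subset\FF\subset\MM$ with vertex set $\Z^d$. Sites $x$ and $y$ are adjacent
\begin{enumerate}
\item in $\LL$ if $x-y=\pm e_i$ for some $i$,
\item in $\FF$ if they are adjacent in $\LL$, or $x-y=e_i-e_j$ for some $i\neq j$,
\item in $\MM$ if $\|x-y\|_\infty=1$.
\end{enumerate}
For each such graph $\GG$, let $\alpha_c(\GG)$ be the infimum of those $\alpha$ for which the set of $1$s has an infinite $\GG$-connected component $\mu_\alpha$-almost surely.
\end{definition}

When $d=3$, the linear map sending $e_1,e_2,e_3$ to $(0,1,1),(1,0,1),(1,1,0)$ identifies $\FF$ with the face-centered cubic lattice. Our main result is the following.

\begin{theorem}\label{thm: main}
For every $d\geq 3$ and every kernel $p$ we have $\alpha_c(\FF)<1/2$. Hence for all $\alpha$ in a neighborhood of $1/2$, both opinions have an infinite $\FF$-connected component $\mu_\alpha$-almost surely.
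\end{theorem}

\begin{remark}
The conclusion passes to any graph containing $\FF$. It therefore covers the nearest neighbor voter model on the face-centered cubic lattice, and the voter models of $\ell^1$-range at least $2$ from \cite{RV}, with clusters taken in the graph along which the voters interact. It also covers the nearest neighbor voter model on $\Z^d$ with $*$-connected clusters, that is, clusters in $\MM$.
\end{remark}

The same proof, run with more than two opinions, gives two further bounds.

\begin{theorem}\label{thm: other}
For every kernel $p$ we have $\alpha_c(\MM)<1/(d-1)$ if $d\geq 3$, and $\alpha_c(\LL)<2/3$ if $d\geq 4$.
\end{theorem}

The inequalities are strict because of the following coupling.

\begin{theorem}\label{thm: coupling}
Let $d\geq 3$ and $\alpha\in(0,1)$. For all sufficiently small $\delta>0$ there is a coupling of $\xi\sim\mu_\alpha$ and $\xi'\sim\mu_{\alpha-\delta}$ under which all $\MM$-connected components of $\{x:\xi(x)\neq\xi'(x)\}$ are almost surely finite.
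\end{theorem}

\subsection{Discussion of the Results}\label{sect: discussion}
Under the usual monotone coupling of $\mu_\alpha$ and $\mu_{\alpha-\delta}$, the set of disagreements has law $\mu_\delta$. For the nearest neighbor kernel on $\Z^3$ it is not known whether this set fails to percolate for small $\delta$. R\'ath and Valesin \cite{RV} relate that question to the disconnectedness of the support of super-Brownian motion. Theorem \ref{thm: coupling} uses a different coupling, and we prove no lower bound on $\alpha_c$.

The diagonals in Theorem \ref{thm: main} are used only once. If the corners of a unit square are colored with two colors, then one of the two color classes is nonempty and $\FF$-connected. In $\LL$ this fails for the checkerboard coloring. Three colors are enough to repair it, which gives the constant $2/3$, but this takes one more dimension. In particular we do not prove that $\alpha_c(\LL)<1/2$.

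\subsection{A Brief Proof Sketch}
Follow the ancestral lines for a long time $T$. The surviving lines are then far apart, except for groups of bounded size. Follow them for a further time $2s$, where $s$ is a small power of $T$, and let $\eta$ be the configuration in which they land. Given $\eta$, different groups receive independent opinions, and a line at $z$ receives opinion $1$ with probability about $P_{2s}\eta(z)$, where $P_t$ is the random walk semigroup. Away from a sparse set of balls this probability is within $2s^{-1/8}$ of $\alpha$. We can therefore keep the genealogy fixed and exchange the opinions of the groups for other independent variables. Exchanging labels conditionally on the genealogy is also how Drogin \cite{Dro} proves Gaussian limits for long range voter models. Here the error has to be controlled in total variation and in the stochastic order.

For Theorem \ref{thm: coupling}, note that when $\delta$ is small the monotone coupling changes the opinions of only a few of the lines in a box of side about $\sqrt T$. After the conditioning above, this change is spread over many groups, each of whose laws moves very little. Relative entropy is quadratic in such perturbations, so the whole box can be coupled to agree with high probability.

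Now let $\xi\sim\mu_{1/2}$. A large three dimensional cube contains a surface which avoids any given sparse set, and on this surface either the $1$s or the $0$s cross. By the coupling, crossings remain likely at a density below $1/2$, even in a simpler model which is a finite range field with independent balls removed. For that model the OSSS inequality turns crossings into an infinite cluster.

Section \ref{sect: walks} collects estimates on coalescing walks. Section \ref{sect: sparse} defines sparse sets and shows that $P_t\eta$ is close to its mean outside of one. Section \ref{sect: groups} introduces the groups, and Section \ref{sect: coupling} proves Theorem \ref{thm: coupling}. The simpler model is studied in Section \ref{sect: local}, and Theorems \ref{thm: main} and \ref{thm: other} are proved in Section \ref{sect: proof}.

\subsection{Notation}
We write $|x|=\|x\|_\infty$ and $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$, and all distances refer to this norm. We let $\N=\{1,2,\dots\}$, and $\|\cdot\|$ denotes total variation distance. The rate one walk with steps $p$ has transition probabilities $p_t(x)$, and $P_t\eta(z)=\sum_xp_t(x-z)\eta(x)$. Positive constants $c,C$ may change from line to line. They depend on $d$ and $p$, and on other parameters when we say so.

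\section{Estimates on Coalescing Random Walks}\label{sect: walks}

We use the following standard estimates; see \cite{LL}. For $t\geq 1$,
\begin{equation}\label{eq: heat}
\sup_xp_t(x)\leq Ct^{-d/2},\qquad p_t(x)\geq ct^{-d/2}\ \text{ if }|x|\leq 2\sqrt t,
\end{equation}
\begin{equation}\label{eq: tail}
\P\Big(\sup_{r\leq t}|Y^0_r|>u\Big)\leq Ce^{-c\min(u^2/t,\,u)}.
\end{equation}
Moreover, for $t\geq 0$, two independent walks started at $x$ and $y$ satisfy
\begin{equation}\label{eq: meet}
\P(\text{they meet at some time in }[t,\infty))\leq C(1+\sqrt t+|x-y|)^{2-d}.
\end{equation}

The next lemma combines the density bound of Bramson and Griffeath \cite{BG} with a negative correlation inequality of the kind introduced by Arratia \cite{Arr}. We include a proof which covers all of our kernels.

\begin{lemma}\label{lem: density}
For $t\geq 1$ and distinct $z_1,\dots,z_j$, the probability that each $z_i$ is occupied by an ancestral line at time $t$ is at most $(C/t)^j$.
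\end{lemma}

\begin{proof}
Let $\rho(t)$ be this probability for $j=1$. Tile $\Z^d$ by cubes of side $r=\lceil(2/\rho(t))^{1/d}\rceil$ and choose a leader among the lines in each occupied cube. The other lines have density at least $\rho(t)/2$. For independent walks started in the same cube, the expected time spent together during $[r^2/2,r^2]$ is at least $cr^{2-d}$, while the expected time together after a first meeting is at most $C$, both by \eqref{eq: heat}. So each line merges with its leader within time $r^2$ with probability at least $cr^{2-d}$. It follows that $\rho(t+r^2)\leq(1-cr^{2-d})\rho(t)$, and hence $1/\rho(t+r^2)\geq 1/\rho(t)+cr^2$. Iterating, and using $r^2\leq C/\rho(t)$ and monotonicity of $\rho$ for the intermediate times, gives $\rho(t)\leq C/t$.

For general $j$, read the clocks backwards from time $t$. Let $W^i_r$ be the set of sites whose line, started at time $t-r$, is at $z_i$ at time $t$. These are disjoint finite sets, and each evolves as a voter model. Let $g_r(W)$ be the probability that the voter model started from $W$ is nonempty at time $r$. This is increasing in $W$. A ring changes at most two of the sets, and if it changes two then one grows and the other shrinks. The cross terms in the generator applied to $\prod_ig_{t-r}(W^i_r)$ are therefore nonpositive. Each factor is a martingale, so the product is a supermartingale. Comparing $r=t$ with $r=0$ gives the bound $\rho(t)^j$.
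\end{proof}

For finite $G\subset\Z^d$ let $\mu^G_\beta$ be the marginal of $\mu_\beta$ on $\{0,1\}^G$.

\begin{lemma}\label{lem: finite}
Fix $k\in\N$ and a compact interval $I\subset(0,1)$. There is $c_*>0$ such that the following hold whenever $|G|\leq k$ and $\beta\leq\beta'$ lie in $I$.
\begin{enumerate}
\item Every point of $\{0,1\}^G$ has $\mu_\beta^G$-measure at least $c_*$.
\item If $H$ is an increasing subset of $\{0,1\}^G$ which is neither empty nor everything, then $\mu^G_{\beta'}(H)-\mu^G_\beta(H)\geq c_*(\beta'-\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold for product measures, and given any partition into classes the probability of $H$ is nondecreasing in $\beta$. So it suffices to bound from below the probability that no two lines from $G$ ever merge.

Fix $v$ with $p(v)>0$ and list $G$ as $z_1,z_2,\dots$ with $\langle z_i,v\rangle$ nonincreasing. Consider the event that during $[0,1]$ the first line makes $kM$ steps equal to $v$, then the second makes $(k-1)M$ such steps, and so on, and that there are no other jumps. No collision occurs on this event, its probability is bounded below in terms of $k$ and $M$, and the final positions are at mutual distances at least $cM$. By \eqref{eq: meet}, if $M$ is large in terms of $k$, then with probability at least $1/2$ there is no later collision.
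\end{proof}

\section{Sparse Sets and the Density Profile}\label{sect: sparse}

\subsection{Sparse Sets}
Our couplings will fail on several random sets whose joint law we do not control. The following notion of smallness is stable under unions regardless of the joint law.

\begin{definition}
Let $K>0$ and $\ell_0\in\N$. A random set $E\subset\Z^d$ is \textit{$K$-sparse at scale $\ell_0$} if, possibly on a larger probability space, there is a random $\mathcal B\subset\Z^d\times\N$ such that
$$E\subset\bigcup_{(z,h)\in\mathcal B}B(\ell_0z,\ell_0h)\qquad\text{and}\qquad\P(F\subset\mathcal B)\leq\prod_{(z,h)\in F}(2h)^{-K}\quad\text{for all finite }F.$$
\end{definition}

A \textit{chain} is a sequence of sites in which consecutive terms are at distance at most $2$. For $\gamma\in(0,1]$, $\lambda\in[1,2]$ and $\ell\in\N$, let $D(\ell,\gamma,\lambda)$ be the union of a random family of balls which contains each $B(x,r)$, with $x\in\Z^d$ and integer $r\geq\ell$, independently with probability $e^{-\lambda r^\gamma}$.

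\begin{lemma}\label{lem: sparse}
Let $\ell\geq\ell_0$ be positive integers. All sparseness below is at scale $\ell_0$.
\begin{enumerate}
\item The union of two $K$-sparse sets is $(K/2-1)$-sparse.
\item There is $K_0=K_0(d)$ such that if $E$ is $K_0$-sparse, then for all $x$ and $n$ the probability that $E$ contains a chain from $x$ to distance at least $n$ is at most $(4\ell_0/n)^{d+1}$.
\item Let $\mathcal C\subset\ell\Z^d$ be random. Suppose $\P(F\subset\mathcal C)\leq q^{|F|}$ for each finite $F$ whose points are more than $20\ell$ apart, where $q\leq(10\ell/\ell_0)^{-41^dK}$. Then $\bigcup_{y\in\mathcal C}B(y,3\ell)$ is $K$-sparse.
\item $D(\ell,\gamma,\lambda)$ is $K$-sparse if $\ell$ is large in terms of $K$, $\gamma$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $2^{|F|}$ ways to split $F$ between the two families. For each of them, bound the probability by the geometric mean of the two available bounds.

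(2) Such a chain yields distinct $(z_1,h_1),\dots,(z_j,h_j)\in\mathcal B$ such that the first ball contains $x$, consecutive balls are within distance $2$, and $n\leq\sum_i(2\ell_0h_i+2)\leq4\ell_0\prod_i(2h_i)$. Given the $h_i$, there are at most $(9h_1)^d$ choices of $z_1$ and at most $(9h_ih_{i+1})^d$ choices of $z_{i+1}$ given $z_i$. The probability is thus at most
$$\Big(\frac{4\ell_0}{n}\Big)^{d+1}\sum_{j\geq1}\Big(\sum_{h\geq1}(9h^2)^d(2h)^{d+1-K_0}\Big)^j,$$
and we choose $K_0$ so that the inner sum is at most $1/2$.

(3) Send $y$ to $(\lfloor y/\ell_0\rfloor,h)$ with $h=\lceil3\ell/\ell_0\rceil+1\leq5\ell/\ell_0$. This map is injective, and the corresponding ball contains $B(y,3\ell)$. Every finite $F\subset\ell\Z^d$ has a subset of size at least $41^{-d}|F|$ whose points are more than $20\ell$ apart, which gives the required bound.

(4) Send $B(x,r)$ to $(z,h)=(\lfloor x/\ell_0\rfloor,\lceil r/\ell_0\rceil+1)$, so that $h\leq2r$. Different pairs then occur independently. At most $\ell_0^{d+1}\leq r^{d+1}$ balls are sent to the same pair, and $r^{d+1}e^{-r^\gamma}\leq(4r)^{-K}$ for all $r\geq\ell$ when $\ell$ is large.
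\end{proof}

\subsection{The Density Profile}
We first need a concentration bound which improves when the density is low.

\begin{lemma}\label{lem: conc}
Let $(\eta_r)$ be the voter model started from a deterministic $\eta_0$. Let $t\geq1$, $u\geq t^{-d}$, $z\in\Z^d$ and $M_0=P_{2t}\eta_0(z)$. Then
$$\P\big(|P_t\eta_t(z)-M_0|>u\big)\leq2\exp\Big(-c\,t^{d/2-1}\frac{u^2}{M_0+u}\Big).$$
\end{lemma}

\begin{proof}
The process $M_r=P_{2t-r}\eta_r(z)$, $0\leq r\leq t$, is a martingale. A flip at $x$ changes it by $p_{2t-r}(x-z)\leq b:=Ct^{-d/2}$, and occurs at rate at most $\eta_r(x)+\sum_vp(v)\eta_r(x+v)$. Hence
$$\frac{d}{dr}\langle M\rangle_r\leq b\sum_x\eta_r(x)\,(p_{2t-r}+p*p_{2t-r})(x-z).$$
Since $p*p_\tau=\sum_n\frac n\tau\,e^{-\tau}\frac{\tau^n}{n!}\,p^{*n}$, separating the terms with $n>2\tau$ shows that $p*p_\tau$ is at most $2p_\tau$ plus a function of total mass at most $Ce^{-c\tau}$. The right side above is therefore at most $b(3M_r+Ce^{-ct})$. If we stop $M$ when $|M_r-M_0|$ first exceeds $u$, its predictable quadratic variation is at most $V=Cbt(M_0+u)$. Freedman's inequality (see \cite[Lemma 2.1]{vdG} for continuous time) bounds the probability in question by $2\exp(-u^2/(2V+2bu))$.
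\end{proof}

We will use a consequence of the theorem of Liggett, Schonmann and Stacey \cite[Theorem 1.3]{LSS}. Suppose events indexed by $\Z^d$ each have probability at most $q$, and each is independent of the family of those at distance more than $10$. If $q$ is small, then their indicators are stochastically dominated by independent Bernoulli variables of mean $q^c$, with $c=c(d)>0$.

\begin{proposition}\label{prop: profile}
Fix $a\in(0,d/2-1)$ and $N\geq1$. There is $\gamma\in(0,1]$ such that the following holds for all large $t$, all integers $\ell\in[t,t^N]$ and all $\beta\in(0,1)$. If $\eta\sim\mu_\beta$, then the $5\ell$-neighborhood of
$$\big\{z:|P_t\eta(z)-\beta|>w(t)\big\},\qquad w(t):=t^{-a}+\sqrt{\beta t^{-a}},$$
is stochastically dominated by $D(\ell,\gamma,2)$.
\end{proposition}

\begin{proof}
Constants may depend on $a$ and $N$. Let $(\eta_r)_{r\leq0}$ be the stationary voter model with $\eta_0=\eta$. For $j\geq0$ put
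$$t_j=2^jt,\qquad L_j=2^j\ell,\qquad\eta^j=\eta_{t-t_j},\qquad M_j=P_{t_j}\eta^j,\qquad w_j=w(t_j).$$
Then $\eta^j$ is obtained by running the dynamics from $\eta^{j+1}$ for time $t_j$. We call this time interval stage $j$. By \eqref{eq: meet} we have $\Var M_j(z)\leq C\beta t_j^{1-d/2}=o(w_j^2)$. So almost surely, for every $z$ there is some $j$ with $|M_j(z)-\beta|\leq w_j$. Suppose this fails for $j=0$, and let $j+1$ be the first index for which it holds. As $w_{j+1}\leq2^{-a/2}w_j$, we get
\begin{equation}\label{eq: increment}
M_{j+1}(z)\leq\beta+w_j\qquad\text{and}\qquad|M_j(z)-M_{j+1}(z)|>u_j:=(1-2^{-a/2})w_j.
\end{equation}

We now localize this event. Let $\widetilde M_j(z)$ be the part of the sum $M_j(z)$ coming from sites in $B(z,L_j)$. Since $L_j\geq t_j$, \eqref{eq: tail} gives $|M_j-\widetilde M_j|\leq u_j/4$ for large $t$. For $y\in L_j\Z^d$ let $\mathcal E_{j,y}$ be the event that at least one of the following happens:
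\begin{itemize}
\item an ancestral line started in $B(y,2L_j)$ and traced through stage $j$ leaves $B(y,3L_j)$,
\item some $z\in B(y,L_j)$ has $M_{j+1}(z)\leq\beta+w_j$ and $|\widetilde M_j(z)-M_{j+1}(z)|>u_j/2$.
\end{itemize}
If \eqref{eq: increment} holds for some $z\in B(y,L_j)$, then $\mathcal E_{j,y}$ occurs.

Condition on everything that happens before stage $j$. This determines $\eta^{j+1}$ and all $\mathcal E_{i,y}$ with $i>j$. The event $\mathcal E_{j,y}$ then depends only on the stage $j$ updates at sites of $B(y,3L_j)$. We have $w_j^2\geq t_j^{-a}\max(\beta,w_j)$. So \eqref{eq: tail} and Lemma \ref{lem: conc}, with $u=u_j/4$, bound its conditional probability by
$$CL_j^d\exp(-ct_j^b),\qquad b=\min(1,\,d/2-1-a)>0.$$
Note that $t_j\geq L_j^{1/N}$, and put $\gamma=b/(2N)$. By \cite{LSS}, for large $t$ the events $(\mathcal E_{j,y})_y$ are conditionally dominated by independent events of probability $\exp(-2(6L_j)^\gamma)$. Integrating out $j=0,1,2,\dots$ in turn shows that the whole family is dominated by independent events with these probabilities. Finally, $B(y,6L_j)$ contains the $5\ell$-neighborhood of $B(y,L_j)$, and distinct pairs $(j,y)$ give distinct balls.
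\end{proof}

\section{Groups of Ancestral Lines}\label{sect: groups}

Let $k$ and $s$ be positive integers, with $s$ always large in terms of $k$. Set
$$T=s^{4d},\qquad R=s^2,\qquad\ell=\lceil\sqrt T\log T\rceil.$$
If $\eta\sim\mu_\beta$ is independent of the clocks, then by stationarity
\begin{equation}\label{eq: xi}
\xi(x)=\eta(Y^x_{T+2s})
\end{equation}
also has law $\mu_\beta$. We write $\omega$ for the clocks during $(0,T]$, and call the clocks during $(T,T+2s]$ the \textit{late clocks}.

\begin{definition}
A site $x$ is \textit{tame} if its line stays in $B(x,\ell)$ up to time $T$. Let $A=\{Y^x_T:x\text{ tame}\}$. Join two points of $A$ if they are within distance $R$, and call the resulting components \textit{groups}. A group is \textit{small} if it has at most $k$ points. A site $x$ is \textit{regular} if it is tame and $Y^x_T$ lies in a small group, which we then denote by $G(x)$.
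\end{definition}

We may assume $(k+1)R\leq\ell$, so that the $R$-neighborhood of $G(x)$ lies in $B(x,2\ell)$. The set $A\cap B(x,2\ell)$ is determined by $\omega$ on $B(x,4\ell)$. Hence so is the regularity of $x$, and so are $Y^x_T$ and $G(x)$ when $x$ is regular.

A small group $G$ is \textit{confined} if during $(T,T+2s]$ each of its lines stays within distance $R/2$ of its position at time $T$. In that case let $Z_G\in\{0,1\}^G$ list the values of $\eta$ at the endpoints of these lines. Otherwise put $Z_G=0$. Let $\nu^\eta_G$ be the law of $Z_G$ for fixed $G$ and $\eta$. Different groups use the late clocks at disjoint sets of sites. Thus, \textit{given $\omega$ and $\eta$, the $Z_G$ are independent with laws $\nu_G^\eta$}.

Call $x$ \textit{ordinary} if it is regular and $G(x)$ is confined. For such $x$,
\begin{equation}\label{eq: ordinary}
\xi(x)=Z_{G(x)}(Y^x_T).
\end{equation}
In the couplings below we first sample $\omega$, $\eta$ and the $Z_G$ with their correct joint law. We then sample the late clocks from their conditional law and define $\xi$ by \eqref{eq: xi}.

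\begin{lemma}\label{lem: ordinary}
Given $K$, if $k$ and then $s$ are large enough, the set of sites which are not ordinary is $K$-sparse at every scale $\ell_0\leq\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq: tail}, the probability that $x$ is not tame is at most $Ce^{-c(\log T)^2}$, and the probability that it is regular but not ordinary is at most $Cke^{-cR}$. If $x$ is tame but not regular, then $B(z,kR)$ contains $k+1$ points of $A$ for some $z\in B(x,\ell)$. By Lemma \ref{lem: density} this has probability at most
$$C\ell^d\big(C(kR)^d/T\big)^{k+1}\leq C(k)\,\ell^ds^{-2d(k+1)}=o(\ell^{d-k}).$$
So for large $s$, the event that $B(y,\ell)$ contains a site which is not ordinary has probability at most $\ell^{2d-k}$. It depends only on the clocks in $B(y,5\ell)$. Now apply Lemma \ref{lem: sparse}(3).
\end{proof}

Call a site $z$ \textit{$\beta$-bad} for $\eta$ if $|P_s\eta(z)-\beta|>2s^{-1/8}$. Fix the $\gamma$ given by Proposition \ref{prop: profile} for $a=1/4$ and $N=3d$, and abbreviate $D_\lambda=D(\ell,\gamma,\lambda)$. For large $s$ and $\eta\sim\mu_\beta$, that proposition shows that
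\begin{equation}\label{eq: bad}
\text{the $5\ell$-neighborhood of the $\beta$-bad sites is stochastically dominated by }D_2.
\end{equation}

\begin{lemma}\label{lem: TV}
If $|G|\leq k$ and no site within distance $R$ of $G$ is $\beta$-bad for $\eta$, then $\|\nu^\eta_G-\mu^G_\beta\|\leq C(k)s^{-1/8}$.
\end{lemma}

\begin{proof}
Build the lines from $G$ out of independent walks, letting a merged line follow the walk of smaller index, and measure time from $T$. By \eqref{eq: tail} and \eqref{eq: meet}, outside an event of probability $C(k)s^{-1/2}$ all the walks stay within $R/2$ of their starting points up to time $2s$, and no two of them meet at or after time $s$. In that case the partition of $G$ at time $s$ is the final one, and $Z_G$ is obtained by evaluating $\eta$, at time $2s$, on the walks which lead its blocks.

Condition on the walks up to time $s$, and suppose they have moved by at most $R/2$. The values of $\eta$ at time $2s$ on the leading walks are then independent Bernoulli variables. Their means are the values of $P_s\eta$ at the current positions, so they are within $2s^{-1/8}$ of $\beta$. Replacing them one at a time by Bernoulli variables of mean $\beta$ costs at most $2ks^{-1/8}$ in total variation. Such labels on the final partition have law $\mu^G_\beta$.
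\end{proof}

\section{Proof of Theorem \ref{thm: coupling}}\label{sect: coupling}

Theorem \ref{thm: coupling} follows from Lemma \ref{lem: sparse}(2) and the next proposition.

\begin{proposition}\label{prop: coupling}
Let $\alpha\in(0,1)$ and $K>0$. There is $\ell_0\in\N$ such that for all small $\delta>0$ there is a coupling of $\xi\sim\mu_\alpha$ and $\xi'\sim\mu_{\alpha-\delta}$ for which $\{\xi\neq\xi'\}$ is $K$-sparse at scale $\ell_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: sparse}(1) there is $K'$ such that a union of six $K'$-sparse sets is $K$-sparse. Fix $k$ as in Lemma \ref{lem: ordinary} for $K'$. We will take $s$ large and $\ell_0=\ell$. Constants may depend on $k$ and $\alpha$. Put
$$a=\frac d2-1-\frac1{80d},\qquad t=\ell^2+2s,\qquad0<\delta\leq\min\big(t^{-a},\,s^{-1/8},\,\alpha/2\big).$$
Giving each class a uniform label in $[0,1]$ produces $\eta\sim\mu_\alpha$ and $\eta'\sim\mu_{\alpha-\delta}$ with $\zeta:=\eta-\eta'\sim\mu_\delta$. Take this pair independent of $\omega$. We build $\xi$ from $\eta$ and $\xi'$ from $\eta'$, with the same $\omega$ but different late clocks.

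\textbf{Step 1:} The coupling. Assign each small group to the $y\in\ell\Z^d$ for which $y+[0,\ell)^d$ contains its lexicographically first point. Let $\mathcal G_y$ be the set of groups assigned to $y$. Their $R$-neighborhoods lie in $B(y,2\ell)$, and $\mathcal G_y$ is determined by $\omega$ on $B(y,4\ell)$. Given $(\omega,\eta,\eta')$, and independently for different $y$, sample $(Z_G)_{G\in\mathcal G_y}$ and $(Z'_G)_{G\in\mathcal G_y}$ from an optimal coupling of their laws. They differ with conditional probability
$$\phi_y=\Big\|\bigotimes_{G\in\mathcal G_y}\nu_G^\eta-\bigotimes_{G\in\mathcal G_y}\nu_G^{\eta'}\Big\|.$$

\textbf{Step 2:} The probability of failure. Call $y$ \textit{nice} if $P_t\zeta(y)\leq3t^{-a}$ and no site of $B(y,2\ell)$ is $\alpha$-bad for $\eta$ or $(\alpha-\delta)$-bad for $\eta'$. Let $y$ be nice and $G\in\mathcal G_y$. Then $\Delta_G=\|\nu^\eta_G-\nu^{\eta'}_G\|$ satisfies
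$$\Delta_G\leq Cs^{-1/8}\qquad\text{and}\qquad\Delta_G\leq\sum_{z\in G}P_{2s}\zeta(z).$$
The first bound follows from Lemma \ref{lem: TV} and $\|\mu^G_\alpha-\mu^G_{\alpha-\delta}\|\leq k\delta$. For the second, note that if both vectors are built from the same late clocks, they can differ only when a line ends at a site where $\zeta=1$.

By Lemmas \ref{lem: finite}(1) and \ref{lem: TV}, for large $s$ every point of $\{0,1\}^G$ has $\nu^\eta_G$-measure at least $c$. The relative entropy of $\nu_G^{\eta'}$ with respect to $\nu^\eta_G$ is at most the $\chi^2$-divergence, and so at most $C\Delta_G^2$. Relative entropy is additive over products, so Pinsker's inequality gives
$$\phi_y^2\leq C\sum_{G\in\mathcal G_y}\Delta_G^2\leq Cs^{-1/8}\sum_{z\in A\cap B(y,2\ell)}P_{2s}\zeta(z).$$
The set $A$ is independent of $(\eta,\eta')$, and $\P(z\in A)\leq C/T$ by Lemma \ref{lem: density}. The lower bound in \eqref{eq: heat}, at time $\ell^2$, gives $\sum_{z\in B(y,2\ell)}P_{2s}\zeta(z)\leq C\ell^dP_t\zeta(y)$. Hence for nice $y$ and large $s$,
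$$\E[\phi_y^2\mid\eta,\eta']\leq Cs^{-1/8}\,\frac{\ell^{d-2a}}{T}\leq Cs^{-1/8}(\log T)^2\,\ell^{1/(40d)}\leq s^{-1/16},$$
where we used $\ell\leq Cs^{2d}\log s$.

Let $\mathcal C$ be the set of nice $y$ at which the two samples differ. Given $(\eta,\eta')$, the variables $\phi_y$ at points more than $20\ell$ apart are independent. So $\P(F\subset\mathcal C)\leq s^{-|F|/32}$ for every finite set $F$ of such points.

\textbf{Step 3:} The disagreement set. If $G(x)\in\mathcal G_y$ then $|x-y|\leq3\ell$. By \eqref{eq: ordinary}, the set $\{\xi\neq\xi'\}$ is covered by the following six sets:
\begin{itemize}
\item the sites which are not ordinary for $\xi$, and those which are not ordinary for $\xi'$,
\item the $5\ell$-neighborhoods of the $\alpha$-bad sites of $\eta$ and of the $(\alpha-\delta)$-bad sites of $\eta'$,
\item the $3\ell$-neighborhood of $\{P_t\zeta>3t^{-a}\}$,
\item the $3\ell$-neighborhood of $\mathcal C$.
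\end{itemize}
For large $s$, each is $K'$-sparse at scale $\ell$, uniformly in $\delta$. For the first two this is Lemma \ref{lem: ordinary}. For the next two it follows from \eqref{eq: bad} and Lemma \ref{lem: sparse}(4). For the fifth, apply Proposition \ref{prop: profile} to $\zeta$, with $N=1$ and $t$ in the role of $\ell$, noting that $\delta+w(t)\leq3t^{-a}$, and use Lemma \ref{lem: sparse}(4) again. For the last, use Step 2 and Lemma \ref{lem: sparse}(3).
\end{proof}

\section{Comparison with a Local Model}\label{sect: local}

Fix $\beta\in(0,1)$ and $k,s$ as in Section \ref{sect: groups}. Call a nonempty set $G\subset\Z^d$ \textit{admissible} if it has at most $k$ points and diameter at most $kR$. For $\lambda\in[1,2]$ take the following independent objects:
\begin{itemize}
\item the clocks $\omega$ and the random balls which make up $D_\lambda$,
\item for each admissible $G$, a vector $U_G\sim\mu^G_\beta$,
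\item for each admissible $G$, a mark which \textit{deletes} $G$ with probability $e^{-\lambda}/s$.
\end{itemize}
Let $X_\lambda(x)=1$ if $x$ is regular, $x\notin D_\lambda$, $G(x)$ is not deleted, and $U_{G(x)}(Y^x_T)=1$. Otherwise let $X_\lambda(x)=0$. The law of $X_\lambda$ is translation invariant and stochastically increasing in $\lambda$.

\subsection{Two Couplings}

\begin{proposition}\label{prop: compare}
Let $0<\alpha_0<\beta<\alpha_1<1$, $K>0$ and $\ell_0\in\N$. If $k$ and then $s$ are large enough, the following hold.
\begin{enumerate}
\item $X_2$ is stochastically dominated by $\mu_{\alpha_1}$.
\item There is a coupling of $\xi\sim\mu_{\alpha_0}$ and $X_1$ for which $\{\xi>X_1\}$ is $K$-sparse at scale $\ell_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq: bad} we can couple $\eta\sim\mu_{\alpha_1}$ with $D_2$, independently of $\omega$, so that $D_2$ contains the $5\ell$-neighborhood of the $\alpha_1$-bad sites. Condition on $(\omega,\eta,D_2)$. Let $G$ be a small group with no bad site within distance $R$. By Lemmas \ref{lem: TV} and \ref{lem: finite}(2), for large $s$ we have $\nu^\eta_G(H)\geq\mu^G_\beta(H)$ for every increasing $H$. So we can sample $U_G\leq Z_G$, independently for all such groups. Sample all remaining variables independently.

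The conditional law of the $U_G$ and the marks does not depend on $(\omega,\eta,D_2)$, so $X_2$ has the correct law. If $X_2(x)=1$, then $x\notin D_2$, so $G(x)$ is a group of the above kind and $Z_{G(x)}(Y^x_T)=1$. In particular $G(x)$ is confined, and $\xi(x)=1$ by \eqref{eq: ordinary}.

(2) Take $\eta\sim\mu_{\alpha_0}$, $\omega$ and $D_1$ independent. Let $\widetilde U_G$ equal $0$ if $G$ is deleted and $U_G$ otherwise. Its law is within $1/s$ of $\mu_\beta^G$. As in (1), for large $s$ we can arrange that $Z_G\leq\widetilde U_G$ for every small group with no $\alpha_0$-bad site within distance $R$. If $\xi(x)>X_1(x)$, then $x$ is not ordinary, or lies within $2\ell$ of a bad site, or belongs to $D_1$. The claim follows from Lemma \ref{lem: ordinary}, \eqref{eq: bad}, and parts (1) and (4) of Lemma \ref{lem: sparse}.
\end{proof}

\subsection{From Crossings to an Infinite Cluster}
Let $\GG$ be one of $\LL,\FF,\MM$. For $n\geq1$ let $\theta_n(\lambda)$ be the probability that $\{X_\lambda=1\}$ contains a $\GG$-path from $0$ to $\{|x|=n\}$, and put $\theta_0=1$.

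\begin{proposition}\label{prop: sharp}
If $\liminf_nn^d\theta_n(1)>0$, then $\{X_2=1\}$ has an infinite $\GG$-connected component with positive probability.
\end{proposition}

We use the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}. Let $f$ be a $\{0,1\}$-valued function of finitely many independent variables, and consider an algorithm which determines $f$ by querying them one at a time. Then
\begin{equation}\label{eq: OSSS}
\Var f\leq\sum_i\delta_i\Inf_i,
\end{equation}
where $\delta_i$ is the probability that variable $i$ is queried, and $\Inf_i$ is the probability that resampling it changes $f$. The exploration below is that of Duminil-Copin, Raoufi and Tassion \cite{DRT}. For its use with variables on many scales see \cite{DRT2,Mui}. The final iteration goes back to Menshikov \cite{Men}.

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
Constants may now depend on $\beta$, $k$ and $s$. Put $a_n=\frac1n\sum_{j=0}^{n-1}\theta_j$ and $\kappa=\gamma/d$.

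\textbf{Step 1:} We show that for $1\leq\lambda<\lambda'\leq2$ and $n\geq1$,
\begin{equation}\label{eq: integrated}
\theta_n(\lambda)\leq\exp\big(-c(\lambda'-\lambda)\,a_n(\lambda')^{-\kappa}\big).
\end{equation}
Almost surely only finitely many of the random balls meet $B(0,n)$. So it suffices to prove \eqref{eq: integrated} with the balls of radius above some $J$ left out, and with $c$ independent of $J$. The indicator $f$ of the event defining $\theta_n$ then depends on finitely many variables. These are the clocks at individual sites, the $U_G$, the marks, and the indicators of the balls. Each variable $i$ affects $X_\lambda$ only inside a ball $B(z_i,r_i)$. We take $r_i=4\ell$ for the first three kinds, and the ball itself for the last.

Write $\Piv_i$ for the probability that a mark or ball $i$ is pivotal for $f$. Russo's formula gives
\begin{equation}\label{eq: russo}
\theta_n'=\sum_{\text{marks }i}\frac{e^{-\lambda}}s\Piv_i+\sum_{\text{balls }i}r_i^\gamma e^{-\lambda r_i^\gamma}\Piv_i.
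\end{equation}
A mark has $\Inf_i\leq\Piv_i$, and a ball has $\Inf_i\leq2e^{-\lambda r_i^\gamma}\Piv_i$.

Let $i$ be a clock or one of the $U_G$. Then $\Inf_i$ is at most twice the probability that $f=1$ and that setting $X_\lambda=0$ on $B(z_i,4\ell)$ would make $f=0$. Deleting all admissible $G\subset B(z_i,6\ell)$ does set $X_\lambda=0$ on that ball. So on this event, if we delete these sets one at a time, we reach a configuration in which one of their marks is pivotal. There are at most $C$ such marks, and each takes either value with probability at least $c$. Hence $\Inf_i$ is at most $C$ times the sum of their pivotal probabilities. Each mark is used for at most $C$ variables $i$, so \eqref{eq: russo} gives
\begin{equation}\label{eq: influences}
\sum_ir_i^\gamma\Inf_i\leq C\theta_n'.
\end{equation}

Choose $r$ uniformly from $\{1,\dots,n\}$ and explore the clusters of $\{X_\lambda=1\}$ in $B(0,n)$ which meet $\{|x|=r\}$. To examine a site $x$, query all $i$ with $x\in B(z_i,r_i)$. This determines $f$. A site is examined only if it lies on $\{|x|=r\}$ or has a neighbor $y\in B(0,n)$ connected to that set. For given $y$ and $r$ the connection has probability at most $\theta_{||y|-r|}$. Averaging over $r$, each site is examined with probability at most $Ca_n$. Thus
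$$\delta_i\leq\min(1,\,Cr_i^da_n)\leq Cr_i^\gamma a_n^\kappa.$$
Now \eqref{eq: OSSS}, averaged over $r$, and \eqref{eq: influences} give $\theta_n(1-\theta_n)\leq Ca_n^\kappa\theta_n'$. Since $\theta_n\leq\beta$ and $a_n$ is nondecreasing in $\lambda$, integrating proves \eqref{eq: integrated}.

\textbf{Step 2:} Suppose that $\theta_n(2)\to0$, so that $a_n(2)\to0$. Let $b_0\leq1/3$ be small, choose $n_0$ with $a_{n_0}(2)\leq b_0$, and set
$$\lambda_0=2,\qquad b_{j+1}=b_j^2,\qquad\lambda_{j+1}=\lambda_j-b_j^{\kappa/2},\qquad n_{j+1}=n_j\lceil2b_j^{-2}\rceil.$$
If $b_0$ is small enough, then $\lambda_j\geq1$ and $\exp(-cb_j^{-\kappa/2})\leq b_j^2/2$ for all $j$. If $a_{n_j}(\lambda_j)\leq b_j$, then \eqref{eq: integrated} gives
$$\theta_{n_j}(\lambda_{j+1})\leq\exp(-cb_j^{-\kappa/2}),\qquad a_{n_{j+1}}(\lambda_{j+1})\leq\frac{n_j}{n_{j+1}}+\theta_{n_j}(\lambda_{j+1})\leq b_{j+1}.$$
By induction these bounds hold for all $j$. Since $n_{j+1}\leq n_jb_j^{-3}$, we have $n_j\leq n_0b_j^{-3}$. Hence $\theta_{n_j}(1)\leq\exp(-c(n_j/n_0)^{\kappa/6})$ with $n_j\to\infty$, contrary to the hypothesis.
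\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: other}}\label{sect: proof}

Let $2\leq m\leq d-1$ and view $\Z^{m+1}$ as a coordinate subspace of $\Z^d$. By a \textit{face} we mean a face, of any dimension, of a unit cube of $\Z^{m+1}$. Say that sets $V_1,\dots,V_m\subset\Z^d$ satisfy the \textit{face condition} for $\GG$ if for every face $F$ of dimension at most $m$ there is an $i$ such that the vertices of $F$ in $V_i$ form a nonempty $\GG$-connected set.

The next lemma is a variant of the multidimensional Hex theorem of Gale \cite{Gale}, in which the last direction is reserved for an exceptional set. We deduce it from the Poincar\'e--Miranda theorem \cite{Kul}. This states that continuous functions $f_1,\dots,f_j$ on $[0,n]^j$ have a common zero if each $f_i$ is nonpositive on $\{x_i=0\}$ and nonnegative on $\{x_i=n\}$.

\begin{lemma}\label{lem: hex}
Let $\Lambda=[0,n]^{m+1}$ with $n\geq3$, and let $V_1,\dots,V_m$ satisfy the face condition for $\GG$. Suppose that $E\subset\Z^d$ contains no chain in $\Lambda$ from $\{x_{m+1}\leq1\}$ to $\{x_{m+1}\geq n-1\}$. Then for some $i\leq m$ the set $V_i\setminus E$ contains a $\GG$-path in $\Lambda$ from $\{x_i=0\}$ to $\{x_i=n\}$.
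\end{lemma}

\begin{proof}
Suppose not. For $i\leq m$ define $f_i$ on the lattice points of $\Lambda$ as follows. It is $-1$ at points joined to $\{x_i=0\}$ by a $\GG$-path in $(V_i\setminus E)\cap\Lambda$, it is $+1$ at the other points of $V_i\setminus E$, and it is $0$ elsewhere. Extend it multilinearly to each unit cube. Then $f_i\leq0$ on $\{x_i=0\}$ and $f_i\geq0$ on $\{x_i=n\}$.

Call a closed unit cube of $\Lambda$ marked if it has a vertex in $E$. Let $S$ be the union of the floor $\{x_{m+1}=0\}$ and all marked cubes joined to it by a sequence of marked cubes in which consecutive cubes intersect. Let $S'$ be the union of the remaining unit cubes of $\Lambda$. By the assumption on $E$, the ceiling $\{x_{m+1}=n\}$ lies in $S'$. So $f_{m+1}=\dist(\cdot,S)-\dist(\cdot,S')$ is nonpositive on the floor and nonnegative on the ceiling.

Let $x$ be a common zero of $f_1,\dots,f_{m+1}$. Since $S\cup S'=\Lambda$, the point $x$ lies in $S$ and in one of the cubes $Q$ which make up $S'$. This cube meets $S$, so it is unmarked, and its interior is disjoint from $S$. Thus $x$ lies in the relative interior of a face $F$ of dimension at most $m$ with no vertex in $E$. Take $i$ as in the face condition. On the vertices of $F$, the function $f_i$ is not identically zero and its nonzero values all have the same sign. The value $f_i(x)$ is an average of these vertex values with positive weights. So $f_i(x)\neq0$, a contradiction.
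\end{proof}

\begin{proposition}\label{prop: criterion}
Let $\alpha\in(0,1)$ and $2\leq m\leq d-1$. Suppose there are random sets $V_1,\dots,V_m$ which almost surely satisfy the face condition for $\GG$, and whose indicator functions each have law $\mu_\alpha$. Then $\alpha_c(\GG)<\alpha$.
\end{proposition}

\begin{proof}
Choose $K$ such that a union of $2m$ sets which are $K$-sparse is $K_0$-sparse. Let $\ell_0$ and $\delta$ be given by Proposition \ref{prop: coupling}. Fix $\alpha_0=\alpha-\delta<\beta<\alpha_1<\alpha$, and then choose new values of $k$ and $s$ as in Proposition \ref{prop: compare}.

Starting from each $V_i$, apply the coupling of Proposition \ref{prop: coupling} and then that of Proposition \ref{prop: compare}(2), conditionally independently for different $i$. This gives fields $X^1,\dots,X^m$, each with the law of $X_1$, and a set $E$ which is $K_0$-sparse at scale $\ell_0$, such that
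$$V_i\setminus E\subset\{X^i=1\}\qquad\text{for all }i\leq m.$$
By Lemma \ref{lem: sparse}(2), the assumption on $E$ in Lemma \ref{lem: hex} fails with probability at most $(n+1)^d(4\ell_0/(n-2))^{d+1}$, which tends to $0$. So for large $n$, with probability at least $1/2$, some $\{X^i=1\}$ contains a $\GG$-path joining two opposite sides of $\Lambda$. A union bound over $i$ and the starting point gives
$$\theta_n(1)\geq\frac1{2m(n+1)^m}.$$
By Proposition \ref{prop: sharp}, $X_2$ percolates with positive probability. By Proposition \ref{prop: compare}(1) and ergodicity, the $1$s percolate $\mu_{\alpha_1}$-almost surely. Thus $\alpha_c(\GG)\leq\alpha_1<\alpha$.
\end{proof}

To produce the sets $V_i$, give each class an independent uniform color in $\{1,\dots,m\}$, and let $W_i$ be the set of sites of color $i$. The indicator of $W_i$ has law $\mu_{1/m}$, and that of its complement has law $\mu_{1-1/m}$.

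\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $m=2$ and $V_i=W_i$. The face condition is clear for vertices and edges. A unit square has only one pair of corners which are not adjacent in $\FF$. So if its corners in $V_1$ do not form a nonempty connected set, then either there are none or they are exactly that pair. In both cases its corners in $V_2$ form a nonempty connected set. Proposition \ref{prop: criterion} gives $\alpha_c(\FF)<1/2$. Since $1-\xi\sim\mu_{1-\alpha}$ when $\xi\sim\mu_\alpha$, both opinions percolate whenever $\alpha_c(\FF)<\alpha<1-\alpha_c(\FF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: other}]
For $\MM$, take $m=d-1$ and $V_i=W_i$. Any two vertices of a face are adjacent in $\MM$, so the face condition holds and $\alpha_c(\MM)<1/(d-1)$.

For $\LL$ and $d\geq4$, take $m=3$ and $V_i=\Z^d\setminus W_i$. On a vertex or an edge some color is absent. On a square some color appears at most once, and on a three dimensional cube some color appears at most twice. Removing one vertex from a square, or two vertices from a cube, leaves a nonempty $\LL$-connected set. So the face condition holds and $\alpha_c(\LL)<2/3$.
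\end{proof}

\begin{thebibliography}{99}

\bibitem{Arr} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, \textit{Ann. Probab.} 9 (1981).

\bibitem{ASSV} J. Astoquillca, F. Severo, R. Szab\'o and D. Valesin, Percolation on the stationary distributions of the voter model with stirring, arXiv:2412.09532.

\bibitem{BG} M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\Z^d$, \textit{Z. Wahrsch. Verw. Gebiete} 53 (1980).

\bibitem{BLM} J. Bricmont, J. L. Lebowitz and C. Maes, Percolation in strongly correlated systems: the massless Gaussian field, \textit{J. Stat. Phys.} 48 (1987).

\bibitem{CR} M. Campanino and L. Russo, An upper bound on the critical percolation probability for the three-dimensional cubic lattice, \textit{Ann. Probab.} 13 (1985).

\bibitem{CS} P. Clifford and A. Sudbury, A model for spatial conflict, \textit{Biometrika} 60 (1973).

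\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez, The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\geq3$ (and more), \textit{Comm. Math. Phys.} 362 (2018).

\bibitem{Dro} R. Drogin, Long range voter models and dynamical fractional Brownian motion, arXiv:2311.03662.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Sharp phase transition for random-cluster and Potts models via decision trees, \textit{Ann. of Math.} 189 (2019).

\bibitem{DRT2} H. Duminil-Copin, A. Raoufi and V. Tassion, Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set, \textit{Ann. H. Lebesgue} 3 (2020).

\bibitem{DRRV} H. Duminil-Copin, A. Rivera, P.-F. Rodriguez and H. Vanneuville, Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\geq3$, \textit{Ann. Probab.} 51 (2023).

\bibitem{Gale} D. Gale, The game of Hex and the Brouwer fixed-point theorem, \textit{Amer. Math. Monthly} 86 (1979).

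\bibitem{vdG} S. van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \textit{Ann. Statist.} 23 (1995).

\bibitem{HL} R. Holley and T. M. Liggett, Ergodic theorems for weakly interacting infinite systems and the voter model, \textit{Ann. Probab.} 3 (1975).

\bibitem{JL} J. Jiang and S. Lang, Percolation of both signs in a triangular-type 3D Ising model above $T_c$, arXiv:2503.21147.

\bibitem{Kul} W. Kulpa, The Poincar\'e--Miranda theorem, \textit{Amer. Math. Monthly} 104 (1997).

\bibitem{LL} G. F. Lawler and V. Limic, \textit{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LS} J. L. Lebowitz and H. Saleur, Percolation in strongly correlated systems, \textit{Physica A} 138 (1986).

\bibitem{Lig} T. M. Liggett, \textit{Interacting Particle Systems}, Springer, 1985.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, \textit{Ann. Probab.} 25 (1997).

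\bibitem{ML} V. I. Marinov and J. L. Lebowitz, Percolation in the harmonic crystal and voter model in three dimensions, \textit{Phys. Rev. E} 74 (2006).

\bibitem{Men} M. V. Menshikov, Coincidence of critical points in percolation problems, \textit{Soviet Math. Dokl.} 33 (1986).

\bibitem{Mui} S. Muirhead, Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition, arXiv:2206.10724.

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, Every decision tree has an influential variable, \textit{Proc. 46th IEEE Symposium on Foundations of Computer Science} (2005).

\bibitem{RV} B. R\'ath and D. Valesin, Percolation on the stationary distributions of the voter model, \textit{Ann. Probab.} 45 (2017).

\bibitem{RV2} B. R\'ath and D. Valesin, On the threshold of spread-out voter model percolation, \textit{Electron. Commun. Probab.} 22 (2017).

\end{thebibliography}

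\end{document}
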